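\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title{A short proof of the vanishing viscosity limit for homogeneous axisymmetric no-swirl Navier-Stokes flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Li and Yan constructed $(-1)$-homogeneous axisymmetric no-swirl solutions of the stationary Navier-Stokes equations which, away from the poles, approach an Euler flow at the rate $\nu$ in every $C^m$ norm. They constructed others which approach two different Euler flows on the two sides of any given latitude circle. We give a short self-contained proof of their theorem. One differential inequality compares every solution with a hyperbolic tangent profile, inside and outside the transition layer at once. The classification of solutions is not needed. The same inequality applies when the Euler flow degenerates, and there it improves the rates $\nu^{2/3}$ and $\nu^{1/2}$ for the squared profile to $\nu$.
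\end{abstract}

\section{Introduction}\label{sec1}

This paper concerns the passage, as $\nu\to0^+$, from the stationary Navier-Stokes equations in $\mathbb{R}^3$,
\begin{equation}\label{NS}
  -\nu\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \dive u=0,
\end{equation}
to the stationary Euler equations
\begin{equation}\label{Euler}
  v\cdot\nabla v+\nabla q=0,\qquad \dive v=0 .
\end{equation}
A solution is called $(-1)$-homogeneous if its velocity and pressure are homogeneous of degrees $-1$ and $-2$.

The classical examples are the jets of Landau \cite{Landau}. They are the only nonzero $(-1)$-homogeneous solutions of (\ref{NS}) that are smooth on $\mathbb{S}^2$, as shown by Tian and Xin \cite{TianXin} under axisymmetry and by \v{S}ver\'ak \cite{Sverak} in general. Li, Li and Yan allowed singularities at the poles $S$ and $N$. They classified the axisymmetric no-swirl solutions in \cite{LLY1,LLY2} and determined their vanishing viscosity limits in \cite{LLY}. See \cite{LY} for a survey, and \cite{KMT} for a related limit with swirl in a half space.

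We use spherical coordinates $(r,\theta,\phi)$ with polar angle $\theta$, and a prime denotes differentiation in $x=\cos\theta$. For $c=(c_1,c_2,c_3)\in\mathbb{R}^3$, consider the Riccati equation
\begin{equation}\label{R}
  L_\nu[U]:=\nu(1-x^2)U'+2\nu xU+\frac12U^2=P_c(x):=c_1(1-x)+c_2(1+x)+c_3(1-x^2),
\end{equation}
which goes back to Slezkin \cite{Slezkin}. Its solutions on $(-1,1)$ correspond, through
\begin{equation}\label{up}
  u=\frac1r\Big(U'\vec e_r+\frac{U}{\sin\theta}\vec e_\theta\Big),\qquad
  p=\frac1{r^2}\Big(\nu U'-\frac{U^2}{2\sin^2\theta}+c_3\Big),
\end{equation}
to the $(-1)$-homogeneous axisymmetric no-swirl solutions of (\ref{NS}) that are smooth on $\mathbb{S}^2\setminus\{S,N\}$. The computation is recalled in the Appendix. Following \cite{LLY}, for $\nu\ge0$ put
\[
\begin{split}
  &\bar c_3(c_1,c_2;\nu)=-\frac12\Big(\sqrt{\nu^2+c_1}+\sqrt{\nu^2+c_2}\Big)\Big(\sqrt{\nu^2+c_1}+\sqrt{\nu^2+c_2}+2\nu\Big),\\
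  &J_\nu=\{c\in\mathbb{R}^3\mid c_1\ge-\nu^2,\ c_2\ge-\nu^2,\ c_3\ge\bar c_3(c_1,c_2;\nu)\}.
\end{split}
\]
Then $J_0\subset J_\nu$. On $[-1,1]$ we have $P_c\ge0$ for $c\in J_0$, and $P_c>0$ for $c$ in the interior $\mathring J_0$ (Lemma \ref{lemP}). For $c\in J_0$ write
\[
  V=\sqrt{2P_c}.
\]
Taking $\nu=0$ and $U=\pm V$ in (\ref{up}) gives, where $P_c>0$, two solutions of (\ref{Euler}):
\[
  v_c^\pm=\pm\frac1r\Big(V'\vec e_r+\frac{V}{\sin\theta}\vec e_\theta\Big),\qquad
  q_c=\frac1{r^2}\Big(c_3-\frac{P_c}{\sin^2\theta}\Big).
\]

Let $\Sigma(a,b)=\mathbb{S}^2\cap\{a\le\theta\le b\}$. Our purpose is to give a simple proof of the following theorem, which is Theorem 1.3 of \cite{LLY}. (Results of \cite{LLY} are numbered as in the arXiv version.)

\begin{thm}[Li, Li and Yan]\label{thm1}
For $0<\nu\le1$, $c\in J_\nu$ and $0<\theta_0<\pi$, equation (\ref{NS}) has $(-1)$-homogeneous axisymmetric no-swirl solutions $(u_\nu^\pm(c),p_\nu^\pm(c))$ and $(u_\nu(c,\theta_0),p_\nu(c,\theta_0))$, smooth on $\mathbb{S}^2\setminus\{S,N\}$, with the following properties. Let $m\ge0$ be an integer and $0<\epsilon<\pi/2$. As elements of $C^m(\Sigma(\epsilon,\pi-\epsilon))$, the solutions are jointly continuous in $(c,\nu)$ and in $(c,\nu,\theta_0)$ respectively. For each compact $K\subset\mathring J_0$ there is a constant $C$, depending only on $\epsilon$, $K$ and $m$, such that for all $c\in K$, $0<\nu\le1$ and $0<\theta_0<\pi$,
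\begin{align*}
  \text{(i)}\quad&\|(u_\nu^\pm(c),p_\nu^\pm(c))-(v_c^\pm,q_c)\|_{C^m(\Sigma(\epsilon,\pi-\epsilon))}\le C\nu,\\[4pt]
  \text{(ii)}\quad&\|(u_\nu(c,\theta_0),p_\nu(c,\theta_0))-(v_c^+,q_c)\|_{C^m(\Sigma(\epsilon,\theta_0-\epsilon))}\\
  &\quad+\|(u_\nu(c,\theta_0),p_\nu(c,\theta_0))-(v_c^-,q_c)\|_{C^m(\Sigma(\theta_0+\epsilon,\pi-\epsilon))}\le C\nu .
\end{align*}
\end{thm}

\begin{rmk}
In \cite{LLY} continuity is stated for $c\in\mathring J_\nu$, and (ii) is printed with $v_c^+$ and $v_c^-$ interchanged. The latter is a misprint: the proof there gives the order above. The other order cannot occur. Indeed, convergence of $u$ to $v_c^\pm$ on a band forces the parameter in (\ref{R}) to tend to $c\in\mathring J_0$. By Lemma \ref{lem2}, $U$ can then only pass from negative to positive values as $x=\cos\theta$ increases.
\end{rmk}

Both parts come from one estimate, which holds for all solutions of (\ref{R}) with $c\in J_0\setminus\{0\}$. By Lemma \ref{lem2}, such a solution on $(-1,1)$ has a unique \emph{transition point} $x_0\in[-1,1]$, defined by $\sgn U(x)=\sgn(x-x_0)$ for $-1<x<1$. If $|x_0|<1$, set
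\begin{equation}\label{T}
  T(x)=\tanh\Phi(x),\qquad \Phi(x)=\frac1{2\nu}\int_{x_0}^x\frac{V(s)}{1-s^2}\,ds .
\end{equation}
If $x_0=\mp1$, set $T\equiv\pm1$.

\begin{thm}\label{thm2}
Let $0<\nu\le1$, $c\in J_0$ and $0<|c|\le M$. Let $U$ solve (\ref{R}) on $(-1,1)$, with transition point $x_0$.

(i) With $C$ depending only on $M$,
\begin{equation}\label{key}
  |U-VT|\le\frac{C\nu}{\max\{V,\sqrt\nu\}}\quad\text{in }(-1,1).
\end{equation}

(ii) Let $\epsilon>0$ and let $m\ge0$ be an integer. With $C$ depending only on $M$, $\epsilon$ and $m$,
\[
  |(U\mp V)^{(m)}(x)|\le C\nu\quad\text{whenever }\ \pm(x-x_0)\ge\epsilon,\quad |x|\le1-\epsilon,\quad P_c(x)\ge\epsilon .
\]
\end{thm}

The proof of Theorem \ref{thm1} in \cite{LLY}, the only one we know of, starts from the classification in \cite{LLY2}. It uses the extremal solutions, their values at $x=\pm1$, their continuity in $c$, and the foliation of the region between them. It then finds points where the error is small by averaging, propagates lower bounds from them, and estimates the error between two such points. The selection of points is repeated for each derivative (Lemmas 2.2--2.6, 2.8 and 2.9 there, with their corollaries).

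Three observations shorten this. First, $U$ and $VT$ have the same sign, so the linear equation for their difference is damped on both sides of $x_0$, and the damping coefficient also controls the forcing. This gives (\ref{key}) in one step. Second, the rate for derivatives follows algebraically from (\ref{R}) once the derivatives of $U$ are bounded. Third, all the families can be defined by a regular initial value problem, and part (i) of Theorem \ref{thm1} is then just part (ii) with the circle moved towards a pole.

Several ingredients are borrowed. The linear function $U^*$ of Section \ref{sec4} and its use as a barrier come from \cite{LLY2}. A hyperbolic tangent with coefficients frozen at $x_0$ is subtracted from $U$ in \cite[Section 6]{LLY}, on an interval of length $O(\nu|\ln\nu|)$. Lemmas \ref{lem1} and \ref{lem2}(ii) below are versions of Lemmas 2.2 and 2.5 of \cite{LLY}, with direct proofs. Lemma \ref{lem3} evaluates the differentiated equation at a maximum point, as does Lemma 2.8 of \cite{LLY}, but with a cutoff in the manner of Bernstein. The phase $\Phi$ is that of the Liouville-Green approximation \cite[Chapter 6]{Olver}; other error bounds for Riccati equations are in \cite{FS}. The bound on $V'$ in Lemma \ref{lemP} is Glaeser's inequality \cite{Glaeser}.

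Theorem \ref{thm2} does not distinguish $\mathring J_0$ from $\partial J_0$. It therefore also yields the finer estimates of \cite{LLY} for parameters in $J_0$, without a case analysis. These are not needed for Theorem \ref{thm1}.

\begin{thm}\label{thm3}
In the setting of Theorem \ref{thm2}, let $\epsilon>0$ and $m\ge0$. The following hold with $C$ depending only on $M$, $\epsilon$ and $m$.

(i) For $|x-x_0|\ge\epsilon$, and for all $x\in(-1,1)$ if $x_0=\pm1$,
\[
  \max\{V,\sqrt\nu\}\,\big|U-\sgn(x-x_0)V\big|+\Big|\frac12U^2-P_c\Big|\le C\nu .
\]

(ii) If $|x_0|<1$ and $P_c(x_0)\ge\epsilon$, then (\ref{key}) remains true with $T$ replaced by
\[
  \tanh\frac{V(x_0)(x-x_0)}{2\nu(1-x_0^2)} .
\]

(iii) Suppose that $x_0=-1$, that $P_c\ge\epsilon$ on $[-1,b]$ for some $b\in(-1,1]$, and that $\nu\le1/C$. Then $\|U-V\|_{C^m(-1,b)}\le C\nu$, and no other solution has transition point $-1$. The symmetric statement holds for $x_0=1$.
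\end{thm}

For $c\in\partial J_0$, the bound on $\frac12U^2-P_c$ in \cite{LLY} is $C\nu^{2/3}$ or $C\nu^{1/2}$, according to the type of zero of $P_c$. We do not treat the results of \cite{LLY} on $L^2$ bounds, on weak limits, or on parameters approaching $\partial J_0$ from outside $J_0$.

Section \ref{sec2} contains three lemmas on (\ref{R}). Theorem \ref{thm2} is proved in Section \ref{sec3} and Theorem \ref{thm1} in Section \ref{sec4}. Section \ref{sec5} proves Theorem \ref{thm3} and compares it with \cite{LLY}. Some elementary computations are collected in the Appendix.

\section{Preliminary}\label{sec2}

Throughout, $0<\nu\le1$ and
\[
  D=(1-x^2)\frac{d}{dx}.
\]
Since $(1-x^2)^{-1}$ is not integrable at $-1$, a function with $Dy\le-\sigma<0$ near $-1$ tends to $+\infty$ there. We also use the symmetry $U(x)\mapsto-U(-x)$ of (\ref{R}), which exchanges $c_1$ and $c_2$.

\begin{lem}\label{lem1}
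Let $|c|\le M$. There is $k>0$, depending only on $M$, such that every local solution of (\ref{R}) has $U'<0$ wherever $|U|\ge k$. Every solution on $(-1,1)$ satisfies $|U|\le k$.
\end{lem}

\begin{proof}
Choose $k$ so that $2\nu DU=2P_c-4\nu xU-U^2\le-U^2/2$ whenever $|U|\ge k$. Suppose that a solution on $(-1,1)$ has $U(z)>k$. Then $U>k$ on $(-1,z]$, and $D(-1/U)\le-1/(4\nu)$ there. So the negative function $-1/U$ tends to $+\infty$ at $-1$, which is absurd. By symmetry, $U\ge-k$.
\end{proof}

\begin{lem}\label{lem2}
(i) Let $\ell\in C^1[-1,1]$ satisfy $L_\nu[\ell]\le P_c$, and let $|z|<1$. Then the solution of (\ref{R}) with $U(z)=\ell(z)$ exists on all of $(-1,1)$.

(ii) If $c\in J_0\setminus\{0\}$, every solution of (\ref{R}) on $(-1,1)$ has a unique transition point.
\end{lem}

\begin{proof}
On the interval of existence of $U$, let $\mu>0$ solve $\nu D\mu=\big(2\nu x+\frac12(U+\ell)\big)\mu$. Then
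\begin{equation}\label{mono}
  \nu D\big(\mu(U-\ell)\big)=\mu\,\big(P_c-L_\nu[\ell]\big)\ge0 .
\end{equation}
With the first assertion of Lemma \ref{lem1}, this gives $\ell\le U\le\max\{k,\ell(z)\}$ to the right of $z$, and $\min\{-k,\ell(z)\}\le U\le\ell$ to the left. So $U$ does not blow up, which proves (i). For (ii), take $\ell=0$ in (\ref{mono}). As $P_c\ge0$ has at most two zeros, $\mu U$ is strictly increasing.
\end{proof}

\begin{lem}\label{lem3}
Let $|c|\le M$, and let $U$ solve (\ref{R}) on $[a,b]\subset(-1,1)$ with $1/M\le|U|+\nu\le M$. Put $\rho=(x-a)(b-x)$. Then for every $n\ge0$ we have $\rho^n|U^{(n)}|\le C$ on $[a,b]$, where $C$ depends only on $M$ and $n$.
\end{lem}

\begin{proof}
Differentiating (\ref{R}) $n\ge1$ times gives
\begin{equation}\label{Rn}
  \nu(1-x^2)U^{(n+1)}+\big(U-2(n-1)\nu x\big)U^{(n)}=F_n,
\end{equation}
where
\[
  F_n=P_c^{(n)}+n(n-3)\nu U^{(n-1)}-\frac12\sum_{j=1}^{n-1}\binom njU^{(j)}U^{(n-j)} .
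\]
The case $n=0$ is part of the hypothesis. Assume the lemma for all orders below $n$. Since $0\le\rho\le1-x^2\le1$, we have $\rho^n|F_n|\le C$. The equation of order $n-1$, which is (\ref{R}) if $n=1$, gives
\begin{equation}\label{prev}
  \nu\rho^n|U^{(n)}|\le\nu(1-x^2)\rho^{n-1}|U^{(n)}|\le C .
\end{equation}
A positive maximum of $\rho^n|U^{(n)}|$ is attained at an interior point, where $\rho^nU^{(n+1)}=-n\rho'\rho^{n-1}U^{(n)}$. Multiply (\ref{Rn}) by $\rho^n$ and evaluate at this point. By (\ref{prev}) and $|\rho'|\le2$, both terms on the left that contain $\nu$ are bounded. Hence $|U|\rho^n|U^{(n)}|\le C$ there. Adding (\ref{prev}) and using $|U|+\nu\ge1/M$ bounds the maximum.
\end{proof}

\section{$c\in J_0\setminus\{0\}$}\label{sec3}

\noindent\emph{Proof of Theorem \ref{thm2}}:
By symmetry it suffices to work on $(x_0,1)$, where $U>0$ and $0<T\le1$.

(i) Put
\[
  E=U-VT,\qquad A=U+VT,\qquad R=\max\{V,\sqrt\nu\},\qquad G=RE .
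\]
We must show that $|G|\le C\nu$. By Lemmas \ref{lem1} and \ref{lemP}, these functions are bounded by $C$ and locally Lipschitz, and $|DR|\le|DV|\le C$. Here and below, formulas with derivatives hold almost everywhere.

Both definitions of $T$ satisfy $2\nu DT=V(1-T^2)$. Therefore
\[
  2\nu DU=V^2-U^2-4\nu xU,\qquad 2\nu D(VT)=V^2-(VT)^2+2\nu T\,DV .
\]
Subtracting and multiplying by $R$, we obtain
\begin{equation}\label{G}
  2\nu DG+AG=2\nu\,\big(E\,DR-2xRU-RT\,DV\big).
\end{equation}
Since $U$ and $VT$ are nonnegative, each of $|E|$, $U$ and $VT$ is at most $A$. Where $|G|>\nu$ we also have $RT\le A$: either $R=V$, or $RT\le R=\sqrt\nu<|E|$. At such points the right side of (\ref{G}) is at most $C_1\nu A$ in absolute value, for some $C_1=C_1(M)\ge1$. Thus
\begin{equation}\label{damp}
  2\nu D|G|\le-A\,\big(|G|-C_1\nu\big)\quad\text{on the open set }\{|G|>C_1\nu\}.
\end{equation}

Suppose that this set contains a point $z$. By (\ref{damp}), $|G|$ is nonincreasing on the component of $z$. So the component extends to $x_0$, and $|G|\ge|G(z)|$ on $(x_0,z]$. If $x_0>-1$, this contradicts $G(x_0)=0$. If $x_0=-1$, then $A\ge|E|\ge|G(z)|/C$ on $(-1,z]$, so $D|G|$ is bounded above by a negative constant there. This contradicts the boundedness of $G$. Hence $|G|\le C_1\nu$.

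\medskip

(ii) Let $z-x_0\ge\epsilon$, $|z|\le1-\epsilon$ and $P_c(z)\ge\epsilon$. Choose $\delta=\delta(M,\epsilon)\in(0,\epsilon/4]$ so that $V\ge\sqrt\epsilon$ on $[z-2\delta,z+2\delta]$. On $[z-\delta,z+\delta]$ we then have $T\ge\tanh(\delta\sqrt\epsilon/2)$, and (\ref{key}) gives $U+\nu\ge1/C$. By Lemma \ref{lem3}, $|U^{(n)}(z)|\le C$ for $n\le m+1$. Now write (\ref{R}) as
\begin{equation}\label{alg}
  U-V=-2\nu\,\frac{(1-x^2)U'+2xU}{U+V}.
\end{equation}
At $z$ the denominator is at least $\sqrt\epsilon$, and the derivatives of $V$ up to order $m$ are bounded by $C$. Differentiating (\ref{alg}) $m$ times gives $|(U-V)^{(m)}(z)|\le C\nu$.
\qed

\section{Proof of Theorem \ref{thm1}}\label{sec4}

\emph{Step 1. The solutions.} For $c\in J_0$, Lemma \ref{lem2}(i) with $\ell=0$ lets us prescribe a zero of $U$ anywhere. To obtain a continuous family on all of $J_\nu$, we interpolate between $0$ and
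\begin{equation}\label{Ustar}
  U^*(x)=\big(\nu+\sqrt{\nu^2+c_1}\big)(1-x)-\big(\nu+\sqrt{\nu^2+c_2}\big)(1+x),
\end{equation}
which satisfies $L_\nu[U^*]\le P_c$ by Lemma \ref{lemP}. Let $\lambda=\lambda(c,\nu)$ be the point of $[0,1]$ nearest to $1-\nu^{-1}\min_{[-1,1]}P_c$. Either $\lambda=1$ or $P_c>0$ on $[-1,1]$, so
\[
  L_\nu[\lambda U^*]\le\lambda L_\nu[U^*]\le\lambda P_c\le P_c .
\]
By Lemma \ref{lem2}(i), for $c\in J_\nu$ and $|z|<1$ the solution of (\ref{R}) with
\[
  U(z)=\lambda U^*(z)
\]
exists on $(-1,1)$. The initial value is continuous in $(c,\nu,z)$. By continuous dependence for ordinary differential equations, so is $U$ in $C^0_{loc}(-1,1)$, and then by (\ref{R}) in every $C^m_{loc}(-1,1)$. Using (\ref{up}), define
\[
  (u_\nu^\pm(c),p_\nu^\pm(c))\ \text{ by }\ z=\mp(1-\nu),\qquad
  (u_\nu(c,\theta_0),p_\nu(c,\theta_0))\ \text{ by }\ z=\cos\theta_0 .
\]
These families have the stated continuity.

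\medskip

\noindent\emph{Step 2. The estimates.} Choose $\eta=\eta(\epsilon,K)>0$ with $2\eta\le1-\cos\epsilon$ and $P_c\ge\eta$ on $[-1,1]$ for all $c\in K$. All the bands in the theorem lie in $\{|x|\le1-2\eta\}$. By (\ref{up}), it suffices to show that
\begin{equation}\label{goal}
  |(U\mp V)^{(n)}|\le C\nu,\qquad 0\le n\le m+1,
\end{equation}
on the band where $u$ is compared with $v_c^\pm$.

If $\nu\ge\eta$, then Lemma \ref{lem1} and (\ref{R}) bound these derivatives by a constant, and (\ref{goal}) follows. If $\nu<\eta$, then $\lambda=0$, so the transition point of $U$ is $z$. On the band in question we have $\pm(x-z)\ge2\eta-\nu\ge\eta$ in case (i), and $\pm(x-z)=\pm(\cos\theta-\cos\theta_0)\ge1-\cos\epsilon\ge\eta$ in case (ii). So (\ref{goal}) is Theorem \ref{thm2}(ii), with $\eta$ in place of $\epsilon$.
\qed

\section{Proof of Theorem \ref{thm3}}\label{sec5}

We keep the notation $R=\max\{V,\sqrt\nu\}$, and use that $R\le C$ and that $1-\tanh s\le1/s$ for $s>0$.

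\medskip

(i) By compactness and homogeneity in $c$, the integral of $V$ over any subinterval of $[-1,1]$ of length $\epsilon$ is at least $\sqrt{|c|}/C$. Also $V\le C\sqrt{|c|}$. So if $|x_0|<1$ and $|x-x_0|\ge\epsilon$, then $V(1-|T|)\le V/|\Phi|\le C\nu$. If $x_0=\pm1$, then $|T|\equiv1$. In both cases (\ref{key}) shows that $e:=|U-\sgn(x-x_0)V|\le C\nu/R$. Hence $|U^2-V^2|\le e(e+2V)\le C\nu$.

\medskip

(ii) Put $g=V/(1-x^2)$, $s=g(x_0)(x-x_0)/(2\nu)$ and $\tau=|x-x_0|/(1-x_0^2)$, so that $\tau/C\le\nu|s|\le C\tau$. It suffices to show that $|\tanh\Phi-\tanh s|\le C\nu$.

Both $P_c(x)/P_c(x_0)$ and $(1-x^2)/(1-x_0^2)$ differ from $1$ by at most $C\tau$. So there is $\delta=\delta(M,\epsilon)\in(0,1/4]$ such that $|g(x)/g(x_0)-1|\le C\tau\le1/2$ for $\tau\le\delta$. In this range $|\Phi-s|\le C\tau|s|\le|s|/2$, and therefore
\[
  |\tanh\Phi-\tanh s|\le C\nu s^2\cosh^{-2}(s/2)\le C\nu .
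\]
For $\tau\ge\delta$, monotonicity in $x$ shows that $\Phi$ and $s$ have the same sign and are at least $1/(C\nu)$ in absolute value. The same bound follows.

\medskip

(iii) For small $\nu$, estimate (\ref{key}) gives $U-2(m+1)\nu\ge\sqrt\epsilon\ge8\nu$ on $(-1,b)$. By (\ref{alg}), it suffices to bound $y=|U^{(n)}|$ there for $1\le n\le m+1$. Assume that the lower derivatives are bounded. Then $|F_n|\le C_2$, and the equation of order $n-1$ gives $\nu(1-x^2)y\le C$. By (\ref{Rn}),
\[
  \nu Dy\le C_2-\sqrt\epsilon\,y\le-4\nu y\quad\text{wherever }y>2C_2/\sqrt\epsilon .
\]
If $y(z)>2C_2/\sqrt\epsilon$, the same is therefore true on $(-1,z]$, and $(1+x)^2y$ is positive and nonincreasing there. This contradicts $\nu(1-x^2)y\le C$ as $x\to-1$. So $y\le2C_2/\sqrt\epsilon$.

If $U_1$ and $U_2$ both have transition point $-1$, then $w=U_1-U_2$ satisfies $\nu Dw=-\big(2\nu x+\frac12(U_1+U_2)\big)w$. The bracket is at least $\sqrt\epsilon$ on $(-1,b)$. As $w$ is bounded near $-1$, it vanishes.
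\qed

\begin{rmk}
For $c\in J_0\setminus\{0\}$, the largest and smallest solutions $U^\pm$ of \cite{LLY2} have transition points $\mp1$, because by Lemma \ref{lem2}(i) some solution vanishes at any given point. So Theorem \ref{thm1}(i) also holds for $U^\pm$, the solutions used in \cite{LLY}. Theorems \ref{thm2} and \ref{thm3} give the estimates in Theorem 1.4 (after scaling to $|c|=1$), Theorem 1.6(i) and Theorem 1.8 of \cite{LLY}, with the exponents $2/3$ and $1/2$ replaced by $1$. For the H\"older estimates there, note that Theorem \ref{thm3}(i) and (\ref{R}) bound $U'$ away from $x_0$ and $\pm1$. By interpolation, $\frac12U^2-P_c$ is then $O(\nu^{1-\beta})$ in $C^\beta$ on that set.
\end{rmk}

\begin{rmk}
Theorem \ref{thm3}(ii) corresponds to Theorem 1.9 of \cite{LLY}. For $c\in\mathring J_0$ its uniform error is $O(\nu)$, while the bound there, for a piecewise defined profile, is $O(\nu|\ln\nu|^2)$. For $c\in\partial J_0$ the uniform error is $O(\sqrt\nu)$, and this is sharp.

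To see this, take the example $P_c=2(x-\xi)^2$, $\xi=2/3$, $U(0)=0$ of \cite[Section 7]{LLY}, with $\nu$ small. By (\ref{key}), $0<U\le C\sqrt\nu$ on $I=[\xi-\sqrt\nu,\xi]$. So the factor $\mu$ in (\ref{mono}), with $\ell=0$ and $\mu(\xi)=1$, is at least $1/C$ on $I$. Integrating (\ref{mono}) gives
\[
  U(\xi)\ge\frac1{C\nu}\int_IP_c\,dx\ge\frac{\sqrt\nu}{C},\qquad\text{while } V(\xi)=0 .
\]
In particular, the exponent $2/3$ stated for this case in Theorem 1.9 of \cite{LLY}, which concerns $U$ rather than $U^2$, should be $1/2$.
\end{rmk}

\section{Appendix}\label{sec6}

\begin{lem}\label{lemP}
(i) For $\nu\ge0$ and $c\in J_\nu$, the function (\ref{Ustar}) satisfies $L_\nu[U^*]\le P_c$ on $[-1,1]$.

(ii) On $[-1,1]$, $P_c\ge0$ if $c\in J_0$, and $P_c>0$ if $c\in\mathring J_0$.

(iii) If $c\in J_0$ and $0<|c|\le M$, then $V$ is locally Lipschitz in $(-1,1)$, and $(1-x^2)|V'|\le2\sqrt M$ wherever $V>0$.
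\end{lem}

\begin{proof}
(i) The quadratic polynomial $L_\nu[U^*]$ equals $2c_1$ at $x=-1$ and $2c_2$ at $x=1$, and its $x^2$ coefficient is $-\bar c_3(c_1,c_2;\nu)$. Hence $P_c-L_\nu[U^*]=(c_3-\bar c_3)(1-x^2)\ge0$.

(ii) For $\nu=0$, part (i) reads $P_c\ge\frac12(U^*)^2$. If $c\in\mathring J_0$, then $c-(\sigma,\sigma,0)\in J_0$ for some $\sigma>0$, so $P_c\ge2\sigma$.

(iii) The function $f(\theta)=P_c(\cos\theta)$ is nonnegative on $\mathbb{R}$, and $|f_{\theta\theta}|\le4M$. Thus $0\le f(\theta+h)\le f+hf_\theta+2Mh^2$ for all real $h$, and so $f_\theta^2\le8Mf$. Where $V>0$, this says that $(1-x^2)(V')^2\le4M$. Since $V$ is continuous and has at most two zeros, (iii) follows.
\end{proof}

Finally we verify (\ref{up}). For a $(-1)$-homogeneous axisymmetric field $u=u_r\vec e_r+u_\theta\vec e_\theta$ and a $(-2)$-homogeneous pressure, (\ref{NS}) reads, on $\mathbb{S}^2$,
\begin{gather*}
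  u_r+\frac{du_\theta}{d\theta}+u_\theta\cot\theta=0,\qquad
  \frac{d}{d\theta}\Big(p+\frac12u_\theta^2-\nu u_r\Big)=0,\\
  \nu\frac{d^2u_r}{d\theta^2}+(\nu\cot\theta-u_\theta)\frac{du_r}{d\theta}+u_r^2+u_\theta^2+2p=0 .
\end{gather*}
With $U=u_\theta\sin\theta$, the first two equations say that (\ref{up}) holds for some constant $c_3$. The third then becomes
\[
  0=\nu\big((1-x^2)U''\big)'+2\nu U'+UU''+(U')^2+2c_3=(L_\nu[U])''+2c_3,
\]
which is equivalent to (\ref{R}) for some $c_1$ and $c_2$. The same computation with $\nu=0$ applies to (\ref{Euler}).

\end{document}
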